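\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\vep}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\kron}[2]{\Big(\frac{#1}{#2}\Big)}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\sumf}{\sideset{}{^*}\sum}
\DeclareMathOperator{\core}{core}

\begin{document}

\title[Signs of Fourier Coefficients on Product Sets]{The Sign of Fourier Coefficients of Half-Integral Weight Cusp Forms on Product Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

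\begin{abstract}
By a theorem of Hulse, K\i ral, Kuan and Lim, the Fourier coefficients $a(t)$ of a half-integral weight eigenform of level $4$ take both signs infinitely often at square-free $t$. We ask whether this survives when the factorization of $t$ is prescribed. We show that, subject to a necessary condition modulo $8$, both signs occur on the products of any two sets of square-free integers in $(Y,2Y]$ of density at least $(\log Y)^{-3/20}$. In particular there are infinitely many sign changes among the $t$ which have no prime factor above $t^\vep$ and have a prescribed value of $\mu(t)$. The main step is an asymptotic formula for bilinear sums of central values of quadratic twists.
\end{abstract}

\maketitle

\section{Introduction}

Fix an odd integer $k$, put $\kappa=k/2$, and take a nonzero cusp form
\begin{equation}
\f(z)=\sum_{n=1}^\infty a(n)n^{\frac{\kappa-1}{2}}e(nz)\in S_\kappa(\Gamma_0(4)).
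\end{equation}
Necessarily $k\ge9$. We assume throughout that the $a(n)$ are real and that $\f$ is an eigenform of $T(p^2)$ for every odd prime $p$.

By the work of Shimura \cite{sh} and Niwa \cite{nw}, the eigenvalues of $\f$ are those of a newform $f$ of weight $k-1$ and level $1$ or $2$. Call an odd class $u \bmod 8$ \emph{admissible} if $a(t)\ne0$ for some square-free $t\equiv u\pmod 8$. There is always such a class. Indeed, $a(n)\neq0$ for some odd $n$ by \cite[Lemma 7]{ss}, and the Hecke relations allow us to replace $n$ by its square-free part. For admissible $u$, Waldspurger's theorem \cite[Th\'eor\`eme 1 and Corollaire 2]{w} gives a constant $c_u\neq0$ such that
\begin{equation}\label{wald}
a(t)^2=c_uL(\hf,f,\chi_t)\qquad\text{for all square-free } t\equiv u \pmod 8.
\end{equation}
Here $\chi_t$ is the primitive character attached to $\mathbb{Q}\big(\sqrt{(-1)^{(k-1)/2}t}\big)$. In the plus space the constant was computed by Kohnen and Zagier \cite{kz}.

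Formula \eqref{wald} leaves the sign of $a(t)$ undetermined. In answer to a question of Kohnen, Hulse, K\i ral, Kuan and Lim \cite{hkkl} showed that there are infinitely many sign changes at square-free $t$. Their number up to $X$ was bounded below by a small power of $X$ in \cite{lrw} and \cite{jllrw}. Lester and Radziwi\l\l\ \cite{lr} obtained $X^{1-\vep}$ sign changes, and a positive proportion under the Generalized Riemann Hypothesis. The unconditional bound was extended to more general forms by J\"a\"asaari, Lester and Saha \cite{jls} and by Das and Sarkar \cite{ds}.

None of these results controls how $t$ factors. Duke and Iwaniec \cite{di} proved that there is cancellation in $\sum\alpha_m\beta_na(mn)$ with arbitrary coefficients, provided that one variable is somewhat shorter than the square root of the other. But cancellation does not produce sign changes unless one knows that the $a(mn)$ are not all tiny. The sieve gives non-vanishing of quadratic twists at almost primes, as in the work of Hoffstein and Luo \cite{hl}, but it cannot prescribe even the parity of the number of prime factors. Congruence methods such as those of Ono and Skinner \cite{os} give no useful lower bound for the size of a coefficient.

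We prove that sign changes occur in every sufficiently dense product set. For square-free $m$ and $n$, let $m*n=mn/(m,n)^2$ be the square-free part of $mn$, and write $\cA*\cB=\{m*n:m\in\cA,\ n\in\cB\}$.

\begin{theorem}\label{mainthm}
There is an absolute constant $\delta>0$ with the following property. Let $u_1u_2$ be admissible, let $\vep>0$, and let $Y\ge Y_0(\f,\vep)$. Let $\cA$ and $\cB$ be arbitrary sets of square-free integers in $(Y,2Y]$, lying in the classes $u_1$ and $u_2$ modulo $8$ respectively, such that
\begin{equation}\label{dense}
|\cA|\,|\cB|\ge Y^2(\log Y)^{-3/10}.
\end{equation}
Then $a(t)>0$ for at least $Y^{2-\vep}$ elements $t$ of $\cA*\cB$, and $a(t)<0$ for at least $Y^{2-\vep}$ elements. As $t$ runs through $\cA*\cB$ in increasing order, $a(t)$ changes sign at least $Y^\delta$ times.
\end{theorem}

Taking $\cA$ and $\cB$ as large as possible recovers the theorem of \cite{hkkl}. By Erd\H os's multiplication table theorem, $\cA*\cB$ always has $o(Y^2)$ elements, so Theorem \ref{mainthm} would not follow even from a positive proportion of sign changes. As the two sets are arbitrary, many restrictions on $t$ can be imposed at once.

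\begin{cor}\label{maincor}
Let $\cP$ be a set of primes of natural density greater than $17/20$, let $\vep>0$, and fix $\mu_0\in\{1,-1\}$. For all large $X$, each of the two signs is taken by $a(t)$ at no fewer than $X^{1-\vep}$ integers $t\le X$ such that $\mu(t)=\mu_0$ and every prime factor of $t$ lies in $\cP$ and is at most $t^\vep$.
\end{cor}

One would like to take $\cA$ and $\cB$ to be sets of primes, and ultimately to show that $a(p)$ changes sign. We do not achieve this. The proof allows any exponent below $2-\frac{16}{3\pi}=0.302\ldots$ in place of $3/10$, and goes no further.

The proof compares the sums of $a(mn)$ and of $a(mn)^2$ over $\cA\times\cB$. The first sum is outside the range of \cite{di}. We treat it by using that the Rankin--Selberg series $\sum_m a(mn_1)a(mn_2)m^{-s}$ has conductor of size only $n_1n_2$. For the second sum, the quadratic large sieve bounds the error term by slightly more than the main term. We gain a power of $\log Y$ from the fact that the Hecke eigenvalues of $f$ are small on average in absolute value \cite{ems}. This idea comes from Holowinsky's work on mass equidistribution \cite{ho}. In both parts we borrow devices from Heath-Brown's proof of the quadratic large sieve \cite{hb}.

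\section{Automorphic Preliminaries}

We begin with notation. We write $\cL=\log Y$, and $\tau$ and $\omega$ count divisors and prime divisors. A star on a sum restricts it to square-free integers, and $\|\cdot\|$ is the $\ell^2$ norm. The letter $\vep$ denotes an arbitrarily small constant, $B$ an arbitrarily large one, and $C$ a constant independent of both. These may change from line to line. Implied constants may depend on $\vep$, $B$ and the cusp form in question.

For $\gamma=\sm abcd\in GL_2^+(\mathbb{R})$ put
\[
(g|\gamma)(z)=(\det\gamma)^{\kappa/2}(cz+d)^{-\kappa}g(\gamma z).
\]
Then $(g|\gamma)|\gamma'$ and $g|\gamma\gamma'$ differ by a constant factor of modulus one. In an expansion $\sum_\xi c(\xi)\xi^{(\kappa-1)/2}e(\xi z)$ we call $c(\xi)$ the normalized coefficient at the frequency $\xi$. For $a,d>0$, the matrix $\sm ab0d$ moves the frequency $\xi$ to $\xi a/d$ and multiplies its normalized coefficient by $(a/d)^{1/2}e(\xi b/d)$.

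Let $g\in S_\kappa(\Gamma_0(H_0),\chi_0)$, where $4\mid H_0$, have normalized coefficients $b(n)$. By \cite[Propositions 1.3 and 1.5]{sh}, the form $g(rz)$ has level $H_0r$ and character $\chi_0\cdot(\frac{4r}{\cdot})$. Also
\[
g^\Delta(z)=\frac1\Delta\sum_{\nu\bmod\Delta}g\Big(z+\frac\nu\Delta\Big),
\]
which retains the frequencies divisible by $\Delta$, has level $H_0\Delta^2$ and character $\chi_0$.

There is an integer $H_1$ such that every $g|\gamma$ with $\gamma\in SL_2(\mathbb{Z})$ has its frequencies among the numbers $j/H_1$ with $j\ge1$. We denote the corresponding normalized coefficients by $b_\gamma(j)$. Up to a factor of modulus one, this sequence depends only on the coset $\Gamma_0(H_0)\gamma$. It is proportional to the sequence of normalized coefficients of $(g|\gamma)(H_1z)$, which is a cusp form on some group $\Gamma_1(H')$. So the next lemma applies to it.

\begin{lemma}\label{moments}
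The normalized coefficients $b(n)$ of a cusp form of weight $\kappa$ on a group $\Gamma_1(H')$ satisfy
\[
\sum_{n\le x}|b(n)|^2\ll x,\qquad \sum_{n\le x}|b(n)|^4\ll x^{1+\vep}.
\]
\end{lemma}

\begin{proof}
The first bound follows from Parseval's identity. When $n$ is restricted to square-free integers prime to the level, the second is a standard consequence of \cite{w} and \cite{hb}; see \cite[Lemma 3.1]{ds}. Applying this to the forms with coefficients $b(dn)$, for finitely many $d$, gives $\sum^*_{t\le x}|b(tj^2)|^4\ll_j x^{1+\vep}$ for each fixed $j$.

We may assume that the form has a character. Its Shimura lifts, indexed by square-free $t$, then all lie in one finite-dimensional space of cusp forms \cite{sh,nw}. An element of that space is determined by its first $j_0$ coefficients, for some $j_0$. Deligne's bound therefore gives $b(tn^2)\ll n^\vep\max_{j\le j_0}|b(tj^2)|$, and we sum over $t$ and $n$.
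\end{proof}

Next fix an admissible class $u$. For square-free $t\equiv u\pmod 8$, the character $\chi_t$ is the product of the Jacobi symbol $(\frac{\cdot}{t})$ and a character of conductor $1$ or $4$ which depends only on $u$. Let $\lambda(l)$ be the normalized coefficients of the newform obtained by twisting $f$ by the latter character. For every $t\equiv u\pmod 8$, square-free or not, put
\[
L(s,t)=\sum_{l\ge1}\lambda(l)\kron lt l^{-s}.
\]
If $t$ is square-free, this is $L(s,f,\chi_t)$, and $(C_ut)^s\Gamma(s+\kappa-1)L(s,t)$ is invariant under $s\mapsto1-s$ for a constant $C_u>0$. The sign in the functional equation is $+1$ because it depends only on $u$ and, by \eqref{wald}, some central value is nonzero.

Since $f$ has square-free level and trivial character, it has no complex multiplication. The Sato--Tate law \cite{bght} gives
\begin{equation}\label{st}
\sum_{p\le z}\frac{|\lambda(p)|-1}{p}=-(\theta+o(1))\log\log z,\qquad \theta=1-\frac{8}{3\pi}=0.1511\ldots.
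\end{equation}

Finally, we need two large sieve inequalities. For $\alpha$ supported on odd square-free $m\le M$,
\begin{align}
\sumf_{d\le N}\Big|\sum_m\alpha_m\kron dm\Big|^2&\ll(M+N^2)\|\alpha\|^2,\label{ls}\\
\sumf_{d\le N}\Big|\sum_m\alpha_m\kron dm\Big|^2&\ll(MN)^\vep(M+N)\|\alpha\|^2.\label{hbls}
\end{align}
The first is a case of the classical inequality for primitive characters \cite[Theorem 7.13]{ik}. The second is \cite[Theorem 1]{hb}.

\section{Deducing the Sign Changes}

In this section we derive our results from two estimates which will be proved later. By a \emph{test sequence} we mean a complex sequence supported on the square-free integers in $(Y,2Y]$ which lie in one odd class modulo $8$. In both propositions, $\alpha$ and $\beta$ are test sequences bounded by $1$, for classes $u_1$ and $u_2$ such that $u=u_1u_2$ is admissible.

\begin{prop}\label{signed}
There is an absolute constant $\delta>0$ such that, uniformly in $x$,
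\[
\sum_{\substack{(m,n)=1\\ mn\le x}}\alpha_m\beta_na(mn)\ll Y^{2-2\delta}.
\]
\end{prop}

\begin{prop}\label{central}
There is a positive function $P=P_{Y,u}$ such that
\[
\sum_{(m,n)=1}\alpha_m\beta_n\big(L(\hf,mn)-2P(mn)\big)\ll Y\cL^{-\theta+\vep}\|\alpha\|\,\|\beta\|+Y^2\cL^{-B}.
\]
For each fixed integer $j$, positive or negative, it satisfies
\begin{equation}\label{Pmom}
\sum_{\substack{m,n\le 2Y\\ m\equiv u_1,\ n\equiv u_2\ (8)}}P(mn)^j\ll_j Y^2(\log\cL)^{C_j}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $r(t)$ be the number of pairs $(m,n)\in\cA\times\cB$ with $(m,n)\le\cL$ and $m*n=t$. Then $r(t)\ll Y^\vep$. For each $\Delta\le\cL$ we apply the two propositions, with $Y/\Delta$ in place of $Y$, to the indicator functions of $\{m:\Delta m\in\cA\}$ and $\{n:\Delta n\in\cB\}$. Summing Proposition \ref{signed} over $\Delta$ gives
\begin{equation}\label{upper}
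\sum_{t\le x}r(t)a(t)\ll Y^{2-2\delta}.
\end{equation}

Only $O(Y^2/\cL)$ pairs have $(m,n)>\cL$. By \eqref{Pmom} with $j$ large and negative, only $O(Y^2/\cL)$ of the remaining pairs give a value of $P$ below $\cL^{-\vep}$. In view of \eqref{dense}, at least half of all pairs avoid both exceptions, and Proposition \ref{central} yields
\[
\sum_tr(t)L(\hf,t)\ge\cL^{-\vep}|\cA||\cB|-O\big(Y\cL^{-\theta+\vep}(|\cA||\cB|)^{1/2}+Y^2\cL^{-B}\big).
\]
Since $\theta>3/20$, the first term dominates when $\vep$ is small. By \eqref{wald} we get $\sum_t r(t)a(t)^2\gg Y^2/\cL$. As in \cite{lr}, H\"older's inequality and the fourth moment in Lemma \ref{moments} convert this into
\begin{equation}\label{lower}
\sum_tr(t)|a(t)|\gg Y^{2-\vep}.
\end{equation}

By \eqref{upper} and \eqref{lower}, the terms of either sign contribute $\gg Y^{2-\vep}$ to the last sum. Cauchy's inequality and Lemma \ref{moments} show that there are $\gg Y^{2-\vep}$ of them. Finally, suppose that there were fewer than $Y^\delta$ sign changes. Applying \eqref{upper} between consecutive sign changes would bound the sum in \eqref{lower} by $O(Y^{2-\delta})$, a contradiction.
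\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Let $\varrho$ be the density of $\cP$, put $Y=\sqrt X/2$, and fix a large integer $J>2/\vep$. Consider the $m\in(Y,2Y]$ in a given odd class modulo $8$, with a given nonzero value of $\mu(m)$, whose prime factors lie in $\cP$ and are at most $Y^{2/J}$. We claim that there are at least $Y\cL^{\varrho-1-o(1)}$ of them.

Take $m=m_0p_1\cdots p_j$, where $m_0\le Y^{1/(4J)}$ is an odd square-free product of primes of $\cP$. The reciprocals of these $m_0$ have sum at least $\cL^{\varrho-o(1)}$. Given $m_0$, choose $j\in\{J,J+1\}$ so that $\mu(m)$ has the required value, and put $T=(Y/m_0)^{1/j}$. Choose distinct $p_1,\dots,p_{j-1}\in\cP$ in $[T,T^{1+1/(10j)}]$. Then choose a further prime $p_j\in\cP$ so that $m$ lies in $(Y,2Y]$ and in the required class. Since $\varrho>3/4$, the set $\cP$ contains a positive proportion of the primes of each odd class in every large dyadic interval. So there are $\gg_J Y/(m_0\cL)$ choices, and each $m$ arises $O_J(1)$ times. This proves the claim.

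As $2(1-\varrho)<3/10$, Theorem \ref{mainthm} applies to two such sets. We have $\mu(m*n)=\mu(m)\mu(n)$, and after discarding the $t\le Y$ all prime factors of $t$ are at most $t^\vep$.
\end{proof}

Proposition \ref{signed} is proved in Section \ref{sec:fe}, and Proposition \ref{central} in Sections \ref{sec:ls} and \ref{sec:cv}.

\section{A Functional Equation}\label{sec:fe}

Let $g\in S_\kappa(\Gamma_0(H_0),\chi_0)$ have normalized coefficients $b(n)$. For $M\ge1$ and a finite sequence $\beta$ supported on square-free integers prime to $H_0$, put
\[
Q_M(\beta)=\sum_{(l,H_0)=1}\sum_{m\ge1}e^{-ml^2/M}\Big|\sum_n\beta_n\kron ln b(mn)\Big|^2=\sum_{n_1,n_2}\beta_{n_1}\overline{\beta_{n_2}}\,T(n_1,n_2).
\]
The variable $l\geq 1$ is there to complete a Rankin--Selberg series. For $n_1\ne n_2$ with $n_1\equiv n_2\pmod 4$ we write
\[
\Delta=(n_1,n_2),\quad r_i=n_i/\Delta,\quad q=r_1r_2,\quad \chi=\kron{\cdot}{q},\quad H=H_0\Delta^2.
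\]
Then $\chi$ is even and primitive, of conductor $q>1$. Let $R_H$ be the Ramanujan sum modulo $H$, and put
\[
G(s)=\pi^{-s}\Gamma(s)(4\pi)^{1-\kappa-s}\Gamma(s+\kappa-1),\qquad \Phi(s)=\Gamma(s)\frac{G(1-s)}{G(s)}.
\]
The function $\Phi$ is holomorphic for $\Re s<1$ and decays exponentially on vertical lines.

Choose matrices $\gamma=\sm a*c*\in SL_2(\mathbb{Z})$ with $c>0$ and $c\mid H$ which represent the cusps of $\Gamma_0(H)$, and let $w_\gamma=H/(c^2,H)$ be their widths. There are $\varphi((c,H/c))$ cusps with a given $c$, so their widths add up to at most $H/c$. Since $|R_H(cl)|\le c\,(H,l)$, we have
\begin{equation}\label{cusps}
\sum_\gamma w_\gamma\sum_{l\ge1}|R_H(cl)|\,l^{-2}\ll H^{1+\vep}.
\end{equation}

\begin{lemma}\label{fe}
With this notation, $T(n_1,n_2)$ equals
\[
\frac{\sqrt q}{2\pi i}\int_{(-\vep)}\Phi(s)\Big(\frac{M\Delta}{H^2q}\Big)^s\sum_\gamma w_\gamma\sum_{l\ge1}\frac{\chi(Hcl)R_H(cl)}{l^{2-2s}}\cdot\frac1\Delta\sum_{\nu\bmod\Delta}D_{\gamma,\nu}(s)\,ds,
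\]
where
\[
D_{\gamma,\nu}(s)=\frac{x_1}{x_2}\sum_{m\ge1}\omega_1(m)\omega_2(m)\,\overline{b_{\gamma_1}(x_1^2r_1m)}\,b_{\gamma_2}(x_2^2r_2m)\Big(\frac{x_1^2m}{H_1}\Big)^{s-1}.
\]
Here $x_1,x_2$ divide $\Delta$, the matrices $\gamma_1,\gamma_2$ lie in $SL_2(\mathbb{Z})$, and $\omega_1,\omega_2$ have modulus one and period $H_1\Delta^2$. For given $\Delta,\gamma,\nu$, the data $x_1,x_2,\gamma_2,\omega_2$ depend only on $r_2$, while $\gamma_1,\omega_1$ depend only on $r_1$ and $x_1$.
\end{lemma}

\begin{proof}
Let $\psi$ be the character modulo $Hq$ induced by $\chi$. Then
\begin{equation}\label{mellin}
T(n_1,n_2)=\frac1{2\pi i}\int_{(2)}\Gamma(s)Z(s)M^s\,ds,\quad Z(s)=L(2s,\psi)\sum_m\frac{b(mn_1)\overline{b(mn_2)}}{m^s}.
\end{equation}
Put $h_1=g|\sm{r_1}001$, $h_2=g^\Delta|\sm{r_2}001$ and $F=y^\kappa\overline{h_1}h_2$. The function $F$ transforms under $\Gamma_0(Hq)$ with the character $\psi$. The frequencies common to $h_1$ and $h_2$ are the numbers $\Delta qm$, and there the product of the normalized coefficients is $\sqrt q\,b(mn_1)\overline{b(mn_2)}$. Let
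\[
E(z,s)=\frac{\Gamma(s)}{2\pi^{s}}\sum_{Hq\mid c}\sum_d\frac{\psi(d)y^s}{|cz+d|^{2s}}.
\]
Unfolding gives, for $\Re s>1$,
\begin{equation}\label{unfold}
I(s):=\iint_{\Gamma_0(Hq)\backslash\mathfrak h}F(z)E(z,s)\frac{dx\,dy}{y^2}=G(s)\sqrt q\,(\Delta q)^{-s}Z(s).
\end{equation}

Apply Poisson summation to the theta series of the form $|cz+d|^2/y$, which has determinant one. This shows that $E(z,s)$ is entire and that, for $\Re s<0$,
\[
E(z,s)=(Hq)^{-2s}\frac{\Gamma(1-s)}{2\pi^{1-s}}\sum_{c\neq0}\sum_d\frac{\widehat\psi(c)y^{1-s}}{|cz+d|^{2-2s}},
\]
where
\[
\widehat\psi(c)=\sum_{j\bmod Hq}\psi(j)e\Big(\frac{cj}{Hq}\Big)=\sqrt q\,\chi(Hc)R_H(c).
\]
We write $(c,d)$ as $l$ times a primitive vector and unfold again. Only the cusps of $\Gamma_0(Hq)$ with denominator prime to $q$ contribute. They are represented by our matrices $\gamma$ and have widths $qw_\gamma$. Hence, for $\Re s<0$,
\begin{equation}\label{dual}
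I(s)=(Hq)^{-2s}G(1-s)\sum_\gamma qw_\gamma\sum_{l\ge1}\frac{\widehat\psi(cl)}{l^{2-2s}}\sum_\xi\overline{c_1(\xi)}c_2(\xi)\xi^{s-1},
\end{equation}
where $c_i(\xi)$ are the normalized coefficients of $h_i|\gamma$.

It remains to compute these coefficients. Since $(r_1a,c)=1$, we have
\[
\sm{r_1}001\gamma=\gamma_1\sm1{B_1}0{r_1}
\]
with $\gamma_1\in SL_2(\mathbb{Z})$ and $B_1\in\mathbb{Z}$. The form $h_2$ is the average over $\nu\bmod\Delta$ of $g|\sm{\Delta r_2}\nu0\Delta$, and
\[
\sm{\Delta r_2}\nu0\Delta\gamma=\gamma_2\sm A{B_2}0{\Delta^2r_2/A},\qquad A=(\Delta r_2a+\nu c,\Delta c).
\]
The integer $A$ is prime to $r_2$, so it divides $\Delta^2$. Write $A/\Delta=x_1/x_2$ in lowest terms. Then $x_1$ and $x_2$ divide $\Delta$.

The frequencies of $h_1|\gamma$ are $j_1/(H_1r_1)$, and those of the term $\nu$ of $h_2|\gamma$ are $j_2x_1^2/(H_1x_2^2r_2)$. They coincide exactly when $j_i=x_i^2r_im$ for some $m\geq1$, and then $\xi=x_1^2m/H_1$. Up to constant factors of modulus one, the normalized coefficients at this frequency are
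\[
\frac{1}{\sqrt{r_1}}\,e\Big(\frac{mx_1^2B_1}{H_1}\Big)b_{\gamma_1}(j_1)\qquad\text{and}\qquad\frac{x_1}{x_2\sqrt{r_2}}\,e\Big(\frac{mx_2^2AB_2}{H_1\Delta^2}\Big)b_{\gamma_2}(j_2).
\]
So the sum over $\xi$ in \eqref{dual} is $q^{-1/2}\Delta^{-1}\sum_\nu D_{\gamma,\nu}(s)$. The dependence on $r_1$ and $r_2$ is as stated, because each of the two forms involves only one of them.

The function $I(s)$ is entire and bounded in vertical strips. By \eqref{unfold}, $\Gamma(s)Z(s)$ is entire. By \eqref{dual} and the Phragm\'en--Lindel\"of principle, $Z(s)$ grows polynomially in vertical strips. We may therefore move the line in \eqref{mellin} to $\Re s=-\vep$ and insert \eqref{dual}.
\end{proof}

Estimating the dual side trivially already gives a saving when one variable is longer than the other.

\begin{lemma}\label{convex}
Let $M,N\geq1$. If $\beta$ is supported on square-free $n\le N$ prime to $H_0$, then
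\begin{equation}\label{Qbound}
Q_M(\beta)\ll(MN)^\vep(MN^{1/2}+N^2)\|\beta\|^2.
\end{equation}
Moreover, for any cusp form as in Lemma \ref{moments}, the square of the operator norm of the matrix $(b(mn))_{m\le M,\,n\le N}$ is
\begin{equation}\label{norm}
\ll(MN)^\vep(MN^{9/10}+N^2).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\beta$ is supported on one class modulo $4$. Cauchy's inequality and the fourth moment give $T(n,n)\ll(MN)^\vep MN^{1/2}$.

Let $b^*(j)=\max_\gamma|b_\gamma(j)|$. By Lemma \ref{fe} and \eqref{cusps}, the pairs $n_1\ne n_2$ with a given $\Delta$ contribute
\[
\ll N^\vep\,\frac N\Delta\,\Delta^2\sum_{x_1,x_2\mid\Delta}\ \sum_{m\ge1}\frac1{m^{1+\vep}}\prod_{i=1}^2\Big(\frac1{x_i}\sum_{r\le N/\Delta}|\beta_{\Delta r}|\,b^*(x_i^2rm)\Big).
\]
The mean square bound and the divisor bound give
\[
\sum_{m\ge1}m^{-1-\vep}\sum_{r\le R}b^*(x^2rm)^2\ll x^2R^{1+\vep}.
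\]
By Cauchy's inequality the contribution is therefore $\ll N^{2+\vep}\sum_{\Delta\mid n}|\beta_n|^2$. Summing over $\Delta$ proves \eqref{Qbound}.

For \eqref{norm} we may assume that the form has a character and level $H_0$. Write $n=n_0n'$, where $n'$ is the product of the primes $p\nmid H_0$ dividing $n$ exactly once. There are $O(Z^{1/2})$ possible values $n_0\le Z$. For the columns with a given $n_0$, we regard $mn_0\le Mn_0$ as the row index and use the term $l=1$ of \eqref{Qbound}. The squared norms of the blocks with $n_0\le Z$ add up to
\[
\ll(MN)^\vep\sum_{n_0\le Z}\big(MN^{1/2}n_0^{1/2}+N^2n_0^{-2}\big)\ll(MN)^\vep(MN^{1/2}Z+N^2).
\]
There are $O(NZ^{-1/2})$ other columns. By Cauchy's inequality and the fourth moment, the squares of their entries add up to $\ll(MN)^{1+\vep}Z^{-1/4}$. Take $Z=N^{2/5}$.
\end{proof}

When $M=N$ the bound \eqref{norm} is trivial. As in \cite{hb}, we lengthen the sum over $m$ by positivity, so that the dual sum becomes short.

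\begin{proof}[Proof of Proposition \ref{signed}]
Take $g=\f$ and $M=Y^{21/20}$, and let $1\le D\le Y^{1/3}$. We first bound $Q_M(\beta)$.

By M\"obius inversion, the pairs with $(n_1,n_2)>D$ contribute at most
\[
\sum_{c>D}\tau(c)\,Q_M(\beta1_{c\mid n})
\]
in absolute value. For $c\le Y^{1/3}$ we regard $mc$ as a single variable, and \eqref{Qbound} gives
\[
Q_M(\beta1_{c\mid n})\le Q_{Mc}\big((\beta_{cn})_n\big)\ll Y^\vep\big(Mc(Y/c)^{1/2}+(Y/c)^2\big)\frac Yc.
\]
For $c>Y^{1/3}$ we apply Cauchy's inequality to the sum over $n$, which has $O(Y^{2/3})$ terms, then sum over $c$ and use the mean square bound. Altogether these pairs contribute $\ll Y^\vep(MY^{5/3}+Y^3D^{-2})$.

For the pairs with a given $\Delta\le D$ we use Lemma \ref{fe}. Split the sum in $D_{\gamma,\nu}$ into dyadic ranges $m\asymp K$, and put $K_0=Y^2/M$. Move the line of integration to $\Re s=1/4$ if $K\le K_0$, and to $\Re s=-2$ otherwise. The sum over $l$ and the integral converge absolutely. At the cost of a factor $O(\Delta^C)$ we fix $\gamma,\nu,x_1,x_2$, the cosets of $\gamma_1$ and $\gamma_2$, and the class of $m$ modulo $H_1\Delta^2$. For each $m$, the summand is now a function of $r_1$ times a function of $r_2$. We detect the condition $(r_1,r_2)=1$ by M\"obius inversion, and are left with
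\[
\Delta^C\,\frac YK\Big(\frac K{K_0}\Big)^{\Re s}\sum_{j\le 2Y}\ \sum_{m\asymp K}\ \prod_{i=1}^2\Big|\sum_{\substack{r\le2Y\\ j\mid r}}\beta^{(i)}_rb_{\gamma_i}(x_i^2rm)\Big|,
\]
where $|\beta^{(i)}_r|\le1$ and $\beta^{(i)}$ does not depend on $m$.

Apply Cauchy's inequality and \eqref{norm}, with $x_i^2r$ as the row index and $m$ as the column index. Summing over $K$, we obtain
\[
\ll\Delta^CY^{2+\vep}\sum_KK^\vep\big(YK^{-1/10}+K\big)\min\Big\{\Big(\frac K{K_0}\Big)^{1/4},\Big(\frac{K_0}K\Big)^2\Big\}\ll\Delta^CY^{3-\frac1{20}+\vep}.
\]
Here $C$ is absolute. Taking $D$ to be a small power of $Y$, we conclude that $Q_M(\beta)\ll Y^{3-4\delta_1}$ for an absolute $\delta_1>0$. By Cauchy's inequality,
\begin{equation}\label{bil}
\sum_{m,n}\alpha_m\beta_na(mn)\ll Y^{2-2\delta_1}.
\end{equation}

Now detect $(m,n)=1$ by $\sum_{c\mid(m,n)}\mu(c)$. For $c\le Y^{\delta_1}$ we use \eqref{bil}. The larger $c$ give $O(Y^{2-\delta_1})$ terms in all, and these contribute $\ll Y^{2-\delta_1/2+\vep}$ by the mean square bound. Perron's formula inserts the condition $mn\le x$ at the cost of a factor $O(\cL)$.
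\end{proof}

\section{A Weighted Large Sieve}\label{sec:ls}

We turn to Proposition \ref{central}. For it we need a version of \eqref{hbls} which loses no factor $Y^\vep$ and which benefits from \eqref{st}. Put $\eta=1/100$ and
\[
\lambda^+(d)=\prod_{p\mid d,\ p>2}|\lambda(p)|,\qquad \varsigma(m)=\prod_{p\mid m}(1+p^{-1/2}).
\]
For a test sequence $\alpha$ write $A(l)=\sum_m\alpha_m(\frac lm)$ and
\begin{equation}\label{starnorm}
\|\alpha\|_*^2=\sum_m|\alpha_m|^2\big(\cL^{-\theta+\vep}\varsigma(m)^6+\cL^{-B}\tau(m)^6\big).
\end{equation}

\begin{prop}\label{wls}
If $Y^{2-\eta}\le N\le Y^{2+\eta}$, then
\[
\sumf_{N<d\le2N}\lambda^+(d)|A(d)|^2\ll N\Big(1+\frac{Y^2}N\Big)^{1/4}\|\alpha\|_*^2.
\]
\end{prop}

We cannot simply extend the sum to all integers, because $A(l)$ may be large at squares. Following \cite{hb}, we omit the integers $l$ whose square-free part $\core(l)$ is small. Let $W(x)=e^{-\pi x^2}$ and $K=Y^{4\eta}$. For square-free $r$ put
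\[
S(r)=\sum_{\substack{r\mid l\\ \core(l)>K}}W(l/N)|A(l)|^2.
\]

For $m_1,m_2$ in the support of $\alpha$, write $\Delta=(m_1,m_2)$, $q=m_1m_2/\Delta^2$ and $\chi=(\frac\cdot q)$. Let $\widetilde W$ be the Mellin transform of $W$, and let $\zeta_q$ be the zeta function with its Euler factors at $p\mid q$ removed. For every square-free $r$ define
\begin{multline*}
\cM(r)=\frac N{2r}\sum_{(m,r)=1}|\alpha_m|^2\frac{\varphi(m)}m+\sum_{\substack{(m_1m_2,r)=1\\ \Delta\le Y^{1/4}}}\alpha_{m_1}\overline{\alpha_{m_2}}\sum_{b\mid\Delta}\frac{\mu(b)N}{rb\sqrt q}\\
\times\sumf_{d\le K}\frac{\chi(d)}{2\pi i}\int_{(\sigma)}\widetilde W(w)\zeta_q(2w)\Big(\frac{(d,rb)^2q}{dN}\Big)^wdw.
\end{multline*}
This does not depend on the choice of $\sigma\in(0,\hf)$.

\begin{lemma}\label{poisson}
For square-free $r\le Y^\eta$ we have $S(r)=\cM(r)+O(NY^{-1/5}\|\alpha\|^2)$.
\end{lemma}

\begin{proof}
Open the square. Only pairs with $(m_1m_2,r)=1$ contribute. The sum of $W(l/N)$ over $\core(l)\le K$ is $O(\sqrt{NK})$, so the terms $m_1=m_2$ give the first term of $\cM(r)$ with an acceptable error.

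Let $m_1\ne m_2$, so that $\chi$ is even and primitive with $q>1$. We detect $(l,\Delta)=1$ by summing $\mu(b)$ over $b\mid(l,\Delta)$, and put $\rho=rb$. Poisson summation gives
\begin{equation}\label{ps}
\sum_{l\ge1,\ \rho\mid l}\chi(l)W\Big(\frac lN\Big)=\frac N{\rho\sqrt q}\sum_{l'\ge1}\chi(\rho l')W\Big(\frac{l'N}{\rho q}\Big).
\end{equation}
This is $O(\sqrt q)$. So for each pair, the sum over $l$ in $S(r)$ is $O(Y^{1+3\eta})$. The sum of $|\alpha_{m_1}\alpha_{m_2}|$ over $\Delta>Y^{1/4}$ is $\ll Y^{3/4+\vep}\|\alpha\|^2$, and these pairs are therefore acceptable.

For the other pairs, group the terms on the right of \eqref{ps} according to $d=\core(\rho l')$. Then $l'=d\rho j^2/(d,\rho)^2$ with $j\ge1$, and the group equals
\begin{equation}\label{group}
\frac{\chi(d)N}{\rho\sqrt q}\sum_{(j,q)=1}W\Big(\frac{dNj^2}{(d,\rho)^2q}\Big).
\end{equation}
Since $\rho^2q/N\le4Y^{3\eta}$, the groups with $d>K$ are negligible. For $d\le K$ we use Mellin inversion and move the line to $\Re w=\sigma$. The new integral is the one in $\cM(r)$, and the pole at $w=\hf$ contributes
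\begin{equation}\label{polar}
\chi(d)\frac{\varphi(q)}q\,\frac{(d,\rho)}\rho\sqrt{\frac Nd}\int_0^\infty W(x^2)\,dx.
\end{equation}

We must still subtract the terms on the left of \eqref{ps} with $\core(l)=d\le K$. These are $l=d(\rho j/(d,\rho))^2$, and their sum is
\[
\chi(d)\sum_{(j,q)=1}W\Big(\frac{d\rho^2j^2}{(d,\rho)^2N}\Big).
\]
As $W$ is decreasing, this equals \eqref{polar} up to $O(\tau(q))$. So the polar terms cancel, with a total error $O(KY^{1+\vep}\|\alpha\|^2)$.
\end{proof}

Put $\ell=\log\cL$ and $z=Y^{1/\ell^2}$, and let $\Pi$ be the product of the odd primes up to $z$. For $r\mid\Pi$ let $h(r)=\prod_{p\mid r}(|\lambda(p)|-1)$. Note that $|h(r)|\le1$.

\begin{lemma}\label{Mbounds}
For every square-free $r$,
\begin{equation}\label{M1}
\cM(r)\ll\frac{N\cL}r\sum_m|\alpha_m|^2\tau(m)^6.
\end{equation}
Furthermore,
\begin{equation}\label{M2}
\sum_{r\mid\Pi}h(r)\cM(r)\ll N\Big(1+\frac{Y^2}N\Big)^{1/4}\cL^{-\theta+\vep}\sum_m|\alpha_m|^2\varsigma(m)^6.
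\end{equation}
\end{lemma}

\begin{proof}
By \eqref{st} we have $V:=\prod_{p\mid\Pi}(1+h(p)/p)\ll\cL^{-\theta+\vep}$. Also $(1-1/p)^{-1}\le1+p^{-1/2}$ for odd $p$. Hence the first term of $\cM(r)$ satisfies both bounds.

In the second term write $m_i=\Delta n_i$. The variable $r$ enters only through the factor $1_{(r,m_1m_2)=1}(d,r)^{2w}/r$. Suppose that, whenever $(d,q)=1$, a linear combination of these factors has the form $U(d,\Delta,w)v(n_1)v(n_2)$, where
\[
|U|\le U_0\,d^\sigma\varsigma(\Delta),\qquad|v(n)|\le\varsigma(n),\qquad \Re w=\sigma\in(0,\tfrac14].
\]
Put $\varsigma_\sigma(m)=\prod_{p\mid m}(1+p^{-2\sigma})$, so that $\varsigma\le\varsigma_\sigma\le\tau$. We claim that the same combination of the second terms is
\begin{equation}\label{claim}
\ll\frac{U_0N}\sigma\Big(\frac{Y^2}N\Big)^\sigma\sum_m|\alpha_m|^2\varsigma_\sigma(m)^6.
\end{equation}

To see this, fix $\Delta$ and $w$. The factor $Ud^{-w}\sum_{b\mid\Delta}\mu(b)(d,b)^{2w}/b$ is at most $U_0\varsigma(\Delta)^2$ in absolute value. The factor $q^{w-1/2}\zeta_q(2w)/\zeta(2w)$ is a function of $n_1$ times a function of $n_2$. So it remains to bound
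\[
\sumf_{d\le K}\Big|\sum_{(n_1,n_2)=1}\xi_1(n_1)\xi_2(n_2)\kron d{n_1n_2}\Big|,\qquad \xi_i(n)\ll|\alpha_{\Delta n}|\,\varsigma_\sigma(n)^2\Big(\frac Y\Delta\Big)^{\sigma-\frac12}.
\]
By M\"obius inversion and \eqref{ls}, this is
\begin{multline*}
\ll\Big(\frac Y\Delta\Big)^{2\sigma-1}\sum_n|\alpha_{\Delta n}|^2\varsigma_\sigma(n)^4\sum_{c\mid n}\Big(\frac Y{\Delta c}+K^2\Big)\\
\ll\Big(\frac Y\Delta\Big)^{2\sigma}\sum_n|\alpha_{\Delta n}|^2\varsigma_\sigma(n)^5.
\end{multline*}
Now multiply by $N^{1-\sigma}U_0\varsigma(\Delta)^2$ and sum over $\Delta$. Since $\int_{(\sigma)}|\widetilde W(w)\zeta(2w)\,dw|\ll1/\sigma$, we obtain \eqref{claim}.

For \eqref{M1} take $\sigma=1/\cL$, $v(n)=1_{(n,r)=1}$ and $U_0\ll1/r$. For \eqref{M2} take $\sigma=1/4$. The sum over $r$ is then a finite Euler product, and we may take
\[
U=\prod_{p\mid\Pi,\ p\nmid\Delta}\Big(1+\frac{h(p)(d,p)^{2w}}p\Big),\qquad v(n)=\prod_{p\mid(n,\Pi)}\Big(1+\frac{h(p)}p\Big)^{-1}.
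\]
Here $|U|\le V\varsigma(d)^2\varsigma(\Delta)$, so that $U_0\ll V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wls}]
Put $T=N\cL\sum_m|\alpha_m|^2\tau(m)^6$. By Lemma \ref{poisson} and \eqref{M1}, we have $S(r)\ll T/r$ for square-free $r\le Y^\eta$.

We first remove the $d$ with too many prime factors, by passing to a small divisor in the manner of Erd\H os \cite{er}. Suppose that $d\le Y^3$ has at least $i$ prime factors in a set $\mathcal Q$. Then the smallest $j=\lfloor\eta i/3\rfloor$ of them have product at most $Y^\eta$. The sum of $|A(d)|^2$ over such square-free $d\in(N,2N]$ is therefore
\begin{equation}\label{many}
\ll\frac T{j!}\Big(\sum_{p\in\mathcal Q,\ p\le Y}\frac1p\Big)^j.
\end{equation}

Let $J=C_1\ell$, with $C_1$ large in terms of $B$. If $\mathcal Q$ is the set of all primes and $i>J$, then \eqref{many} is $\ll4^{-i}T$. Since $\lambda^+(d)\le2^{\omega(d)}$, the $d$ with $\omega(d)>J$ contribute $\ll T\cL^{-B-1}$ to the sum in the proposition.

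For the other $d$ we have $\lambda^+(d)\le\cL^{C_1}$. Let $\mathcal Q$ be the set of primes above $z$, and let $i=\lceil\vep\ell\rceil$. The sum over primes in \eqref{many} is $O(\log\ell)$, so \eqref{many} is $T\exp(-(1+o(1))j\log\ell)$. Hence the $d$ with at least $\vep\ell$ prime factors above $z$ also contribute $\ll T\cL^{-B-1}$.

Each remaining $d$ satisfies $\lambda^+(d)\le\cL^\vep\Psi(d)$, where
\[
\Psi(l)=\Big(\sum_{\substack{r\mid(l,\Pi)\\ \omega(r)\le J}}\ \prod_{p\mid r}\big(|\lambda(p)|^{1/2}-1\big)\Big)^2=\sum_{r\mid(l,\Pi)}c_r.
\]
Here $|c_r|\le3^{\omega(r)}$, and $c_r=h(r)$ when $\omega(r)\le J$. Also $c_r=0$ unless $r\le z^{2J}\le Y^\eta$. Since $\Psi\ge0$, the remaining $d$ contribute
\[
\ll\cL^\vep\sum_rc_rS(r)=\cL^\vep\sum_{r\mid\Pi}c_r\cM(r)+O(NY^{-1/10}\|\alpha\|^2).
\]
Finally,
\[
\sum_{r\mid\Pi}\frac{|c_r-h(r)|}r\le\sum_{j>J}\frac{(8\ell)^j}{j!}\ll\cL^{-B-2}.
\]
So \eqref{M1} allows us to replace $c_r$ by $h(r)$, and \eqref{M2} completes the proof.
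\end{proof}

\section{Central Values on Product Sets}\label{sec:cv}

For $t\equiv u\pmod 8$ and $|\Re v|\le1/\cL$, define
\begin{equation}\label{Kdef}
\cK_v(t)=\sum_{l\ge1}\frac{\lambda(l)}{l^{1/2+v}}\kron lt\frac1{2\pi i}\int_{(2)}\frac{\Gamma(\kappa-\hf+v+w)}{\Gamma(\kappa-\hf+v)}\Big(\frac{C_ut}l\Big)^we^{w^2}\frac{dw}w.
\end{equation}
When $t$ is square-free, the approximate functional equation \cite[Theorem 5.3]{ik} reads
\begin{equation}\label{afe}
L(\hf+v,t)=\cK_v(t)+(C_ut)^{-2v}\frac{\Gamma(\kappa-\hf-v)}{\Gamma(\kappa-\hf+v)}\cK_{-v}(t).
\end{equation}
Write $\cK_v=\cK_v^\sharp+\cK_v^\flat$, where $\cK_v^\sharp$ consists of the terms with $\core(l)\le Y^\eta$. In the next two lemmas $\alpha$ and $\beta$ are test sequences for the classes $u_1$ and $u_2$, and $m,n$ need not be coprime.

\begin{lemma}\label{flat}
We have
\begin{align*}
\sum_{m,n}\alpha_m\beta_n\cK_v^\flat(mn)&\ll e^{C|v|}\,Y(\log\cL)\,\|\alpha\|_*\|\beta\|_*,\\
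\sum_{m,n}\alpha_m\beta_n\cK_v^\sharp(mn)&\ll e^{C|v|}\,Y\cL^5\,\|\alpha\|\,\|\beta\|.
\end{align*}
\end{lemma}

\begin{proof}
Write $l=dj^2$ with $d$ square-free. The Hecke relations and Deligne's bound give $|\lambda(p^{2i+1})|\le(i+1)|\lambda(p)|$ for odd $p$. Hence $\lambda(dj^2)\ll\lambda^+(d)\tau(j^2)$.

Fix $j$ and a dyadic range $N<d\le2N$. Move the line in \eqref{Kdef} to $\Re w=1/\cL$ if $Nj^2\le Y^2$, and leave it in place otherwise. The factors $(m/Y)^w1_{(m,j)=1}$ and $(n/Y)^w1_{(n,j)=1}$ may be absorbed into $\alpha$ and $\beta$. So these terms contribute
\[
\ll e^{C|v|}(\log\cL)\,\frac{\tau(j^2)}j\min\Big(1,\frac{Y^2}{Nj^2}\Big)\Sigma(N),
\]
where
\[
\Sigma(N)=N^{-1/2}\sup\sumf_{N<d\le2N}\lambda^+(d)\Big|\sum_m\alpha'_m\kron dm\Big|\,\Big|\sum_n\beta'_n\kron dn\Big|,
\]
the supremum being over $|\alpha'_m|\le|\alpha_m|$ and $|\beta'_n|\le|\beta_n|$.

For $N\le Y^\eta$, the inequality \eqref{ls} gives $\Sigma(N)\ll Y\|\alpha\|\|\beta\|$, and the second assertion follows. By \eqref{hbls},
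\[
\Sigma(N)\ll(NY)^\vep N^{-1/2}(N+Y)\|\alpha\|\|\beta\|.
\]
So the ranges $Y^\eta/2\le N<Y^{2-\eta}$ and $N>Y^{2+\eta}$ contribute $\ll e^{C|v|}Y^{1-\eta/3}\|\alpha\|\|\beta\|$ to the first sum. In the remaining range, Cauchy's inequality and Proposition \ref{wls} give
\[
\Sigma(N)\ll N^{1/2}(1+Y^2/N)^{1/4}\|\alpha\|_*\|\beta\|_*.
\]
The sum of $N^{1/2}(1+Y^2/N)^{1/4}\min(1,Y^2/(Nj^2))$ over dyadic $N$ is $O(Yj^{-1/2})$, and the sum over $j$ then converges.
\end{proof}

We now define $P$. For each prime $p$, the two numbers
\[
L_p^\pm=\sum_{i\ge0}\lambda(p^i)(\pm p^{-1/2})^i
\]
are positive. Put
\[
E_p=\frac{L_p^++L_p^-}2=1+O\Big(\frac1p\Big),\qquad\vartheta(p)=\frac{L_p^+-L_p^-}{L_p^++L_p^-}\ll p^{-1/2},
\]
and extend $\vartheta$ multiplicatively to square-free integers.

Apart from its Euler factor at $2$, the series $\sum_j\lambda(j^2)j^{-s}$ is $L(s,\mathrm{sym}^2f)/\zeta(2s)$. It is holomorphic and of polynomial growth for $\Re s\ge3/4$ \cite{sh2}. At $s=1$ its Euler factors are the $E_p$, and its value $E(1)$ is positive. We set
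\[
E(t)=E(1)\prod_{p\mid t}E_p^{-1},\qquad P(t)=E(t)\prod_{p\le\sqrt{\cL}}\Big(1+\vartheta(p)\kron pt\Big).
\]

Since $|\vartheta(p)|<1$, the function $P$ is positive. For $t\le4Y^2$ we have $E(t)^{\pm1}\ll(\log\cL)^C$. On a fixed class modulo $8$, the product over $p\le\sqrt\cL$ is periodic with period $Y^{o(1)}$. By the Chinese remainder theorem, the mean of its $j$th power at $t=mn$ is $\ll_j\prod_{p\le\sqrt\cL}(1+O_j(1/p))$. This proves \eqref{Pmom}.

\begin{lemma}\label{sharp}
We have
\[
\sum_{m,n}\alpha_m\beta_n\big(\cK_0^\sharp(mn)-P(mn)\big)\ll Y\|\alpha\|_*\|\beta\|_*.
\]
\end{lemma}

\begin{proof}
Let $t=mn$, and let $d\le Y^\eta$ be square-free and prime to $t$. The series
\[
\sum_{(j,t)=1}\lambda(dj^2)j^{-1-2w}
\]
differs from $\sum_j\lambda(j^2)j^{-1-2w}$ only in the Euler factors at primes dividing $dt$. So it is holomorphic and $\ll Y^\vep(1+|w|)^C$ for $\Re w\ge-1/8$. Its value at $w=0$ is $E(t)\vartheta(d)\sqrt d$. Moving the line in \eqref{Kdef} to $\Re w=-1/8$ gives
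\[
\cK_0^\sharp(t)=E(t)\sumf_{d\le Y^\eta}\vartheta(d)\kron dt+O(Y^{-1/5}).
\]

The terms in which $d$ has no prime factor above $\sqrt\cL$ add up to exactly $P(t)$. In all other terms $\vartheta(d)\ll d^{-1/3}\le\cL^{-1/6}$. We separate the variables by the identity
\[
E(mn)=\frac{E(m)E(n)}{E(1)}\sum_{c\mid(m,n)}\ \prod_{p\mid c}(E_p-1),
\]
in which the product is $O(c^{-1/2})$. By \eqref{ls} and Cauchy's inequality, the other terms contribute
\[
\ll Y\cL^{-1/6}(\log\cL)^C\Big(\sum_m|\alpha_m|^2\varsigma(m)\Big)^{1/2}\Big(\sum_n|\beta_n|^2\varsigma(n)\Big)^{1/2}.
\]
This is acceptable because $\theta<1/6$.
\end{proof}

It remains to impose the condition $(m,n)=1$. A full M\"obius inversion would cost a factor $\cL$, which is more than we have saved. We therefore truncate it, and use the functional equation for large common divisors.

\begin{proof}[Proof of Proposition \ref{central}]
We first record a crude bound. Insert \eqref{afe}, detect $(m,n)=1$ by M\"obius inversion, and apply Lemma \ref{flat} to $\alpha1_{c\mid m}$ and $\beta1_{c\mid n}$ for every $c$. The weight in \eqref{starnorm} is $O(\tau(m)^6)$, and $\sum_{m\le2Y}\tau(m)^7\ll Y\cL^C$. So for all test sequences bounded by $1$,
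\begin{equation}\label{crude}
\sum_{(m,n)=1}\alpha_m\beta_nL(\hf+v,mn)\ll e^{C|v|}Y^2\cL^C\qquad(|\Re v|\le1/\cL).
\end{equation}

Let $c_0=\cL^{B_1}$, with $B_1$ large in terms of $B$. For $\Delta=(m,n)$ write
\[
1_{\Delta=1}=\sum_{c\mid\Delta,\ c\le c_0}\mu(c)+\rho(\Delta).
\]
Then $|\rho(\Delta)|\le\tau(\Delta)$, and $\rho(\Delta)=0$ for $\Delta\le c_0$. Since $L(\hf,mn)=2\cK_0(mn)$ when $\Delta=1$, we must sum $\alpha_m\beta_n(\cK_0-P)(mn)$ against each of these two pieces.

By Lemmas \ref{flat} and \ref{sharp}, the first piece contributes
\begin{equation}\label{first}
\ll Y(\log\cL)\Big(\sum_{c\le c_0}\|\alpha1_{c\mid m}\|_*^2\Big)^{1/2}\Big(\sum_{c\le c_0}\|\beta1_{c\mid n}\|_*^2\Big)^{1/2}.
\end{equation}
Let $\tau_0(m)$ be the number of divisors of $m$ up to $c_0$. Every fixed power of $\varsigma(m)^6\tau_0(m)$ has mean value $(\log\cL)^{O(1)}$ over $m\le2Y$. Hence its values exceeding $\cL^\vep$ have sum $O(Y\cL^{-B'})$ for any $B'$. Taking the parameter $B$ in \eqref{starnorm} large enough, we get
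\[
\sum_{c\le c_0}\|\alpha1_{c\mid m}\|_*^2\ll\cL^{-\theta+\vep}\|\alpha\|^2+Y\cL^{-B'},
\]
and likewise for $\beta$. So \eqref{first} is acceptable.

Consider the second piece. By Cauchy's inequality and \eqref{Pmom}, the function $P$ contributes $\ll Y^2\cL c_0^{-1/3}$. For $\cK_0$, fix $\Delta>c_0$ and write $m=\Delta m'$, $n=\Delta n'$ and $t'=m'n'$. Then $t'$ is square-free, $t'\equiv u\pmod 8$, and
\[
L(s,mn)=L(s,t')\prod_{p\mid\Delta}\Big(1-\lambda(p)\kron p{t'}p^{-s}+p^{-2s}\Big).
\]
By \eqref{Kdef},
\[
\cK_0(mn)=\frac1{2\pi i}\int_{(1/\cL)}L(\hf+w,mn)\frac{\Gamma(\kappa-\hf+w)}{\Gamma(\kappa-\hf)}(C_u\Delta^2t')^we^{w^2}\frac{dw}w.
\]
On this line, the product over $p\mid\Delta$ is a linear combination of the symbols $(\frac d{m'})(\frac d{n'})$ with $d\mid\Delta$. The absolute values of the coefficients add up to at most $\tau(\Delta)^2$. So \eqref{crude}, with $Y/\Delta$ in place of $Y$, gives
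\[
\sum_{(m,n)=\Delta}\alpha_m\beta_n\cK_0(mn)\ll\tau(\Delta)^2(Y/\Delta)^2\cL^C.
\]
If $Y/\Delta$ is bounded, this holds trivially, as only finitely many $t'$ occur. Multiplying by $\tau(\Delta)$ and summing over $\Delta>c_0$ gives $O(Y^2\cL^Cc_0^{-1/2})$. Since $C$ does not depend on $B_1$, the second piece is $O(Y^2\cL^{-B})$.
\end{proof}

Both estimates used in Section 3 are now established, and Theorem \ref{mainthm} and Corollary \ref{maincor} follow.

\end{document}
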